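\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dueto}[1]{\textup{\textbf{(#1) }}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Functional equations and hypergeometric forms for the densities of uniform random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borwein, Straub and Vignat found a hypergeometric form and a functional equation for the density of a uniform random walk with three unit steps in any dimension. We extend both to steps of arbitrary lengths and explain the functional equation probabilistically. We also extend their reduction of even dimensions to the plane from five steps to any number of steps. This leads to a classification of walks with at least three unit steps in even dimensions $d\ge4$: the three-step functional equation is the only algebraic one, and only the three-step density is given by a single hypergeometric function.
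\end{abstract}

\section{Introduction}

Add $n$ independent vectors, each chosen uniformly from the unit sphere of $\mathbb{R}^d$. The distribution of the length of the sum is the subject of the random walk problem of Pearson and Rayleigh. For short planar walks it is closely tied to hypergeometric functions and modular forms \cite{BSWZ}. Borwein, Straub and Vignat \cite{BSV} carried much of the planar theory over to higher dimensions, for up to five steps.

We keep their notation. Thus $d\ge2$ and
\[
\nu=\frac d2-1,
\]
the density of the final distance is $p_n(\nu;x)$, and its $s$th moment is $W_n(\nu;s)$. We always assume $n\ge3$. A central result of \cite{BSV} is the evaluation
\begin{equation}\label{eq:p3}
\frac{p_3(\nu;x)}{x}=\frac{2\sqrt3}{\pi}\,\frac{3^{-3\nu}}{\binom{2\nu}{\nu}}\,\frac{x^{2\nu}(9-x^2)^{2\nu}}{3+x^2}\;{}_2F_1\!\left(\frac13,\frac23;1+\nu;\frac{x^2(9-x^2)^2}{(3+x^2)^3}\right),
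\end{equation}
together with its consequence that $F(x)=p_3(\nu;x)/x$ satisfies
\begin{equation}\label{eq:fe}
F(x)=\Big(\frac{1+x}{2}\Big)^{6\nu-2}F\Big(\frac{3-x}{1+x}\Big).
\end{equation}
These are Theorem 4.5 and Corollary 4.6 of that paper. Its authors ask for a probabilistic interpretation of \eqref{eq:fe}, for recursions and analyticity results valid for all $n$, and for a four-step analogue of their generating function for three-step moments.

Since then, walks in odd dimensions have been evaluated in closed form \cite{BS}, and the even moments in four dimensions have been interpreted combinatorially \cite{KNW}. Lauricella series for the underlying Bessel integrals are surveyed in \cite{MS}. There is also a parallel literature on ``banana'' Feynman integrals. It contains a counterpart of \eqref{eq:p3} due to Tarasov \cite{T06}, relations that shift the dimension \cite{T96}, and differential equations at all loop orders \cite{BDFKN,PWW}. Irreducibility of the banana system with generic masses is proved in \cite{BFGMT}, under a hypothesis that excludes even dimensions.

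Section~\ref{sec:basic} collects two basic facts. Section~\ref{sec:mom} gives explicit recursions for the moments, both in $s$ and in the dimension, for every $n$. They show that the odd moments in all even dimensions are rational combinations of $\lceil n/2\rceil$ planar ones.

In Section~\ref{sec:den} we first treat three steps of arbitrary lengths $a,b,c$. Let $\Phi(a,b,c,x)$ be the density at $x$ multiplied by $(abc)^{2\nu}/x$. Theorem~\ref{thm:three} evaluates $\Phi$ and shows that, in every dimension,
\begin{equation}\label{eq:regge}
\Phi(a,b,c,x)=\Phi(s-a,s-b,s-c,s-x),\qquad s=\frac{a+b+c+x}{2}.
\end{equation}
Equation \eqref{eq:fe} is the case $a=b=c=1$. By Theorem~\ref{thm:diag}, the diagonals of the two random quadrilaterals in \eqref{eq:regge} have the same joint distribution. We then prove, in Theorem~\ref{thm:plane}, that for every $n$ the density in any even dimension is obtained from the planar one by a differential operator.

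Section~\ref{sec:class} decides whether \eqref{eq:p3} and \eqref{eq:fe} have analogues for longer walks. In odd dimensions the densities are piecewise polynomial, so the question concerns even $d$. For even $d\ge4$ and every $n$, Theorem~\ref{thm:fe} shows that \eqref{eq:fe} is the only nontrivial identity
\[
p_n(\nu;x)=g(x)\,p_n(\nu;\phi(x))
\]
with algebraic $g$ and $\phi$, even on a subinterval. Theorem~\ref{thm:hyp} shows that, in these dimensions and for $n\ge4$, neither the density nor the generating function of the even moments is given by a single hypergeometric function. For $n=4$ this contrasts with the plane, where both are. Section~\ref{sec:conc} lists what remains open.

\section{Basic results from probability}\label{sec:basic}

\subsection{Adding a step}

Heron's polynomial
\[
\Delta(r,a,x)=\big(x^2-(r-a)^2\big)\big((r+a)^2-x^2\big)
\]
is symmetric in its three arguments.

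\begin{lemma}\label{lem:step}
If a walker at distance $r>0$ from the origin takes a step of length $a$, then the new distance has density
\[
\frac{2x}{\pi\binom{2\nu}{\nu}}\,\frac{\Delta(r,a,x)^{\nu-1/2}}{(ra)^{2\nu}},\qquad |r-a|<x<r+a.
\]
\end{lemma}

\begin{proof}
We have $x^2=r^2+a^2+2ra\lambda$, where $\lambda$ is a coordinate of a uniform unit vector and has density $4^\nu(1-\lambda^2)^{\nu-1/2}/\big(\pi\binom{2\nu}{\nu}\big)$. Now change variables, using $1-\lambda^2=\Delta/(2ra)^2$.
\end{proof}

\subsection{From moments to densities}

Fix $n$ and put
\[
m=\lceil n/2\rceil,\qquad f_\nu(y)=\frac{p_n(\nu;\sqrt y)}{2\sqrt y},\qquad w_\nu(k)=W_n(\nu;2k)=\int_0^{n^2}y^kf_\nu(y)\,\dd y .
\]
Let $D=\C[k]\langle y,y^{-1}\rangle$ be the ring with relation $yk=(k+1)y$. It acts on sequences by $(yw)(k)=w(k+1)$, where two sequences are identified if they agree for large $k$. It also acts on distributions on $(0,\infty)$, with $k$ acting as $-\theta-1$ and $\theta=y\,\dd/\dd y$. In this way $D$ is the ring of differential operators with Laurent polynomial coefficients.

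\begin{lemma}\label{lem:mellin}
If $B,B'\in D$ and $Bw_\nu=B'w_\mu$, then $Bf_\nu=B'f_\mu$ as distributions on $(0,\infty)$.
\end{lemma}

\begin{proof}
If $B=\sum_j b_j(k)y^j$, then $Bf_\nu$ sends a test function $\psi$ to $\int f_\nu\sum_j y^jb_j(\theta)\psi\,\dd y$. For $\psi=y^k$ this integral is $(Bw_\nu)(k)$. The two sides therefore agree on $y^K\C[y]$ for some large $K$. For general $\psi$, approximate $\psi/y^K$ and finitely many of its derivatives by polynomials, uniformly on $[0,n^2]$.
\end{proof}

\section{Moments of $n$-step walks}\label{sec:mom}

\subsection{Recursion in a fixed dimension}

Let $u_\nu(z)=\sum_k z^k/(k!\,(\nu+1)_k)$ and $\vartheta=z\,\dd/\dd z$. The multinomial formula \cite[Theorem 2.18]{BSV} says that
\begin{equation}\label{eq:gf}
u_\nu(z)^n=\sum_{k\ge0}\frac{w_\nu(k)}{k!\,(\nu+1)_k}\,z^k .
\end{equation}
The function $u_\nu$ solves the Bessel equation $\vartheta(\vartheta+\nu)u=zu$. We apply the standard construction of symmetric powers \cite{BMW}, which is also used in \cite{BDFKN,PWW}. Put
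\[
L_0=1,\qquad L_1=\vartheta,\qquad L_{r+1}=(\vartheta+r\nu)L_r-r(n+1-r)\,zL_{r-1}.
\]
Induction on $r$ shows that every solution $u$ of the Bessel equation satisfies
\begin{equation}\label{eq:L}
L_ru^n=n(n-1)\cdots(n-r+1)\,u^{n-r}(\vartheta u)^r .
\end{equation}
On expanding the recursion and using $\vartheta z=z(\vartheta+1)$, we get $L_r=\sum_jz^jP_{r,j}(\vartheta)$ with
\begin{equation}\label{eq:P}
P_{r,j}(t)=(-1)^j\sum_A\ \prod_{\alpha\in A}\alpha(n+1-\alpha)\ \prod_i\big(t+i\nu+\#\{\alpha\in A:\alpha<i\}\big).
\end{equation}
Here $A$ runs over the $j$-element subsets of $\{1,\dots,r-1\}$ without consecutive elements, and $i$ runs over the elements of $\{0,\dots,r-1\}$ outside all the pairs $\{\alpha-1,\alpha\}$, $\alpha\in A$. Define
\[
Q_0(k)=\prod_{i=2}^n(k+i\nu),\qquad Q_j(k)=P_{n+1,j}(k-j)\prod_{i=1}^{j-1}(k-i)(k+\nu-i)\quad(1\le j\le m).
\]
The planar case of the next result is due to Verrill \cite{V}.

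\begin{theorem}\label{thm:rec}\dueto{Moment recursion}
For integers $k\ge1$ we have $\sum_{j=0}^mQ_j(k)\,w_\nu(k-j)=0$, where terms with $j>k$ are omitted.
\end{theorem}

\begin{proof}
By \eqref{eq:L}, $L_{n+1}u_\nu^n=0$. Take the coefficient of $z^k$ using \eqref{eq:gf}, and multiply it by $(k-1)!\,(\nu+1)_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:Q}
The zeros of $P_{n+1,j}$ have mean $-(n\nu+j)/2$. With $\beta$ independent of $j$,
\[
Q_j(k)=\lambda_j\Big(k^{n-1}+\big(\beta-j(n-1)(\nu+\tfrac12)\big)k^{n-2}+\cdots\Big),
\]
where $\lambda_j\neq0$ and
\[
\Lambda(y):=\sum_{j=0}^m\lambda_jy^{-j}=\prod_{i=0}^{m-1}\Big(1-\frac{(n-2i)^2}{y}\Big).
\]
\end{lemma}

\begin{proof}
The reflection $i\mapsto n-i$, $\alpha\mapsto n+1-\alpha$ in \eqref{eq:P} gives $P_{n+1,j}(-t-n\nu-j)=\pm P_{n+1,j}(t)$. This proves the first claim. The coefficient of $k^{n-2}$ in $Q_j/\lambda_j$ is therefore $\frac12(n+1-2j)(n\nu-j)+(j-1)(\nu-j)$, which has the stated form. Finally, $\sum_j\lambda_jT^{n+1-2j}$ is the characteristic polynomial of the tridiagonal matrix with zero diagonal and off-diagonal entries $1,\dots,n$ and $n,\dots,1$. By Sylvester's classical evaluation, its eigenvalues are $n,n-2,\dots,-n$; see also Zagier's appendix to \cite{BSWZ}.
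\end{proof}

\subsection{Recursion in the dimension}

\begin{theorem}\label{thm:dim}\dueto{Dimensional recursion for $W_n$}
For integers $k\ge0$,
\[
w_{\nu+1}(k)=\frac{(\nu+1)^{n-1}}{n!}\sum_{0\le j\le n/2}\frac{P_{n,j}(k+n-j)}{(k+1)_{n-j}\,(k+\nu+2)_{n-j-1}}\;w_\nu(k+n-j).
\]
\end{theorem}

\begin{proof}
Since $\vartheta u_\nu=zu_{\nu+1}/(\nu+1)$, equation \eqref{eq:L} gives $L_nu_\nu^n=n!\,(\nu+1)^{-n}z^nu_{\nu+1}^n$. Compare the coefficients of $z^{k+n}$.
\end{proof}

The following was shown for $n=3,4$ in \cite{BSV}.

\begin{corollary}\dueto{Odd moments in even dimensions}
For even $d$ and odd $s\ge-1$, the moment $W_n(\nu;s)$ lies in the $\Q$-span of $W_n(0;-1),W_n(0;1),\dots,W_n(0;2m-3)$.
\end{corollary}

\begin{proof}
The function $w_\nu(k)$ is analytic for $\operatorname{Re}k\ge-1/2$ by \cite[Corollary 2.15]{BSV}, and it is bounded by $n^{2\operatorname{Re}k}$ for $\operatorname{Re}k\ge0$. By Carlson's theorem, both recursions hold whenever all arguments of $w$ have real part at least $-1/2$. At half-integers, Theorem~\ref{thm:dim} reduces $\nu$ to $0$. Theorem~\ref{thm:rec} then lowers the argument, since $Q_0(k)=k^{n-1}\ne0$.
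\end{proof}

\section{Densities}\label{sec:den}

\subsection{Densities of $3$-step walks with arbitrary step lengths}

Let $S_1,S_2,S_3$ be the successive positions of a walk with step lengths $a,b,c$. Write $p(a,b,c;x)$ for the density of $|S_3|$, so that $\Phi(a,b,c,x)=(abc)^{2\nu}p(a,b,c;x)/x$. A point $x$ is interior to the support exactly when $0<a,b,c,x<s$, with $s$ as in \eqref{eq:regge}, and we assume this. Define $t_1\le t_2<t_3\le t_4$ by
\[
\{t_1,t_2\}=\{(a-b)^2,(c-x)^2\},\qquad \{t_3,t_4\}=\{(a+b)^2,(c+x)^2\}.
\]
We leave aside the finitely many $x$ with $t_1=t_2$ or $t_3=t_4$. Lauricella's function $F_D$ is the series
\[
F_D(\alpha;\beta_1,\beta_2,\beta_3;\gamma;\xi_1,\xi_2,\xi_3)=\sum_{k_1,k_2,k_3\ge0}\frac{(\alpha)_{k_1+k_2+k_3}}{(\gamma)_{k_1+k_2+k_3}}\prod_{i=1}^3\frac{(\beta_i)_{k_i}\xi_i^{k_i}}{k_i!}.
\]

\begin{theorem}\label{thm:three}\dueto{Hypergeometric form and functional equation}
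In every dimension, $\Phi$ satisfies \eqref{eq:regge}. With $\xi=(t_3-t_2)/(t_4-t_2)$,
\begin{align*}
\Phi={}&\frac{2^{1-4\nu}}{\pi\binom{2\nu}{\nu}}\,\frac{(t_4-t_3)^{2\nu}(t_3-t_2)^{2\nu}(t_3-t_1)^{\nu-1/2}}{t_3^{\nu}\,(t_4-t_2)^{\nu+1/2}}\\
&\times F_D\Big(\nu+\frac12;\,3\nu,\nu,\frac12-\nu;\,2\nu+1;\,\xi,\ \frac{t_4}{t_3}\,\xi,\ \frac{t_4-t_1}{t_3-t_1}\,\xi\Big).
\end{align*}
The three arguments lie in $(0,1)$, so the series always converges.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step}, the joint density of $(|S_2|,|S_3|)$ at $(r,x)$, multiplied by $(abc)^{2\nu}/x$, is
\begin{equation}\label{eq:joint}
\frac{4}{\pi^2\binom{2\nu}{\nu}^2}\,r^{1-2\nu}\,\Pi^{\nu-1/2},\qquad \Pi=\Delta(a,b,r)\,\Delta(c,x,r)=\prod_{i=1}^4(r^2-t_i),
\end{equation}
for $t_2<r^2<t_3$. The substitution in \eqref{eq:regge} interchanges $a+b$ with $c+x$ and changes the signs of $a-b$ and $c-x$. It thus fixes each $t_i$, and hence \eqref{eq:joint}. Integration over $r$ gives \eqref{eq:regge}.

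In that integral put $r^2=(t_3-t_4\xi v)/(1-\xi v)$. The integrand becomes a constant multiple of
\[
\big(v(1-v)\big)^{\nu-1/2}(1-\xi v)^{-3\nu}\Big(1-\frac{t_4}{t_3}\xi v\Big)^{-\nu}\Big(1-\frac{t_4-t_1}{t_3-t_1}\xi v\Big)^{\nu-1/2},\qquad 0<v<1 .
\]
Termwise integration, with $B(\nu+\frac12,\nu+\frac12)=2^{-4\nu}\pi\binom{2\nu}{\nu}$, gives the formula. The arguments are less than $1$ because $(t_4-t)/(t_3-t)$ increases on $[0,t_2]$ to $1/\xi$.
\end{proof}

The integral of \eqref{eq:joint} is the Euclidean version of the three-body phase space integral; see \cite{DD}.

\begin{example}
The function $\Phi$ is homogeneous of degree $6\nu-2$. For unit steps, the right-hand side of \eqref{eq:regge} is $\Phi(\frac{1+x}2,\frac{1+x}2,\frac{1+x}2,\frac{3-x}2)$, and we recover \eqref{eq:fe} without using \eqref{eq:p3}. An instance with unequal steps is
\[
p(2,3,4;7)=7\cdot5^{d-2}\,p(6,5,4;1).
\]
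\end{example}

The substitution in \eqref{eq:regge} is the \emph{Regge symmetry}. It preserves the volume of a tetrahedron \cite{PR,AI}, and it preserves the set of possible pairs of diagonals of a planar quadrilateral \cite{I}. The probabilistic meaning of \eqref{eq:fe} is that it preserves their distribution too.

\begin{theorem}\label{thm:diag}\dueto{Probabilistic interpretation}
The law of $(|S_2|,|S_3-S_1|)$, conditional on $|S_3|=x$, is unchanged when $(a,b,c,x)$ is replaced by $(s-a,s-b,s-c,s-x)$.
\end{theorem}

\begin{proof}
For $r=|S_2|$ this follows from \eqref{eq:joint}. Given $S_2$ and $|S_3|$, the components of $S_1$ and $S_3$ orthogonal to $S_2$ have independent uniform directions. The law of the angle $\psi$ between them therefore depends only on $d$. Resolving $S_1$ and $S_3$ along $S_2$ gives
\[
|S_3-S_1|^2=\frac{a^2+b^2+c^2+x^2-r^2}{2}+\frac{(a^2-b^2)(c^2-x^2)-\sqrt{\Pi}\,\cos\psi}{2r^2}.
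\]
The substitution fixes $a^2+b^2+c^2+x^2$, $(a^2-b^2)(c^2-x^2)$ and $\Pi$.
\end{proof}

\begin{remark}\label{rk:linear}
Longer walks have no comparable linear symmetry. With $N=n+1$, the step lengths and the final distance fill the cone $0\le a_i\le s=\frac12\sum_ja_j$ in $\mathbb{R}^N$, whose extreme rays are spanned by the vectors $e_i+e_j$. A facet $a_i=0$ contains $\binom{N-1}2$ of these rays, and a facet $a_i=s$ contains $N-1$. For $N\ge5$ these numbers differ, so a linear automorphism of the cone permutes the coordinate hyperplanes. As it also permutes the rays, it is a multiple of a permutation matrix.
\end{remark}

\subsection{Densities of $n$-step walks}

From now on all steps have length one. Put
\[
\A_\nu=\sum_{j=0}^mQ_j(k)\,y^{-j}\in D,\qquad\text{so that}\qquad \A_\nu y^e=\sum_{j=0}^mQ_j(j-1-e)\,y^{e-j}.
\]

\begin{theorem}\label{thm:ode}\dueto{Differential equation for $p_n$}
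The operator $\A_\nu$ is Fuchsian of order $n-1$ and annihilates $f_\nu$. Its singular points and their exponents are as follows.
\begin{itemize}
\item At $0$: $\ 0,\dots,m-2$ and $\nu,\dots,\nu+m-2$, together with $(m+n\nu)/2-1$ if $n$ is even.
\item At each zero of $\Lambda$: $\ 0,\dots,n-3$ and $(n-1)(\nu+\frac12)-1$.
\item At $\infty$: $\ 1-2\nu,\,1-3\nu,\dots,1-n\nu$.
\end{itemize}
In particular, $p_n(\nu;x)$ is real analytic for $x>0$ except possibly at $n,n-2,n-4,\dots$
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rec} and Lemma~\ref{lem:mellin} give $\A_\nu f_\nu=0$. By Lemma~\ref{lem:Q}, for some constant $c$,
\[
(-1)^{n-1}\A_\nu=\Lambda\,\theta^{n-1}+\big(c\Lambda+(n-1)(\tfrac12-\nu)\,y\Lambda'\big)\theta^{n-2}+\cdots,
\]
and all coefficients are polynomials in $1/y$ of degree at most $m$. Since $\Lambda$ has $m$ simple zeros, the operator is Fuchsian and has the stated exponents at these zeros. The exponents at $0$ and $\infty$ are the zeros of $Q_m(m-1-e)$ and $Q_0(e-1)$. Here $P_{n+1,m}$ is constant for odd $n$, while for even $n$ it is linear and its zero is given by Lemma~\ref{lem:Q}. Finally, distributional solutions are analytic at ordinary points.
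\end{proof}

Relations between densities in different dimensions were found for $n\le5$ in \cite{BSV}, with the help of computer algebra. To treat all $n$ we must remove the denominators in Theorem~\ref{thm:dim}. For this we transfer irreducibility from the Bessel equation, an idea familiar from Katz's theory of convolution \cite{Katz}.

\begin{theorem}\label{thm:plane}\dueto{Reduction to the plane}
Let $d$ be even. There is a linear differential operator with coefficients in $\Q[x,1/x]$ that maps $p_n(0;x)$ to $p_n(\nu;x)$. Moreover, the monodromy representation of $\A_\nu$ is irreducible and isomorphic to that of $\A_0$.
\end{theorem}

\begin{proof}
We first show that $M=D/D\A_0$ is a simple $D$-module. It has finite length, being holonomic. The functor $N\mapsto\widehat N=\C(k)\otimes_{\C[k]}N$ is exact and takes a simple module to a simple $\widehat D$-module or to zero. A simple module that it kills contains an eigenvector of $k$, and so is one of the modules $E_\alpha=y^\alpha\,\C[y,1/y]$.

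Let $\nu=0$, and let $D_z$ be the analogue of $D$ in the variable $z$. Bessel's equation of order zero has Galois group $SL_2$ \cite{Kol}, so its symmetric power $L_{n+1}$ is irreducible over $\C(z)$. As $L_{n+1}$ is monic in $\vartheta$, the module $D_z/D_zL_{n+1}$ is free of finite rank over $\C[z,1/z]$. Its quotient by a nonzero submodule is thus finite-dimensional over $\C$, and hence zero. So this module is simple. The assignment $\vartheta\mapsto k$, $z\mapsto k^2y^{-1}$ is an isomorphism from $\C(\vartheta)\otimes D_z$ to $\widehat D$, and it sends $L_{n+1}$ to $k^2\A_0$. Therefore $\widehat M$ is simple or zero, and all composition factors of $M$, with at most one exception, have the form $E_\alpha$.

If $M$ were not simple, some $E_\alpha$ would be a quotient or a submodule of $M$. We exclude both, using that $Q_0(k)=k^{n-1}$ and that the zeros of $Q_m$ lie among $1,\dots,m-1$ and $m/2$, hence in $(0,m)$.

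A quotient $E_\alpha$ gives a nonzero solution of $\A_0$ that is a finite sum of powers $y^e$, with lowest exponent $e_0$ and highest exponent $e_1$. Then $Q_0(-1-e_1)=0$ and $Q_m(m-1-e_0)=0$. So $e_1=-1<e_0$, which is absurd.

A submodule $E_\alpha$ gives a relation $(k-\gamma)B=R\A_0$ with $\gamma\in\C$ and $B\notin D\A_0$. Write $R=\sum R_i(k)y^i$. Not all $R_i(\gamma)$ vanish, since otherwise we could cancel $k-\gamma$. Let $i_0\le i_1$ be the extreme indices with $R_i(\gamma)\ne0$. Setting $k=\gamma$ in the coefficients of $R\A_0=\sum R_i(k)Q_j(k+i)y^{i-j}$ gives $Q_0(\gamma+i_1)=0$ and $Q_m(\gamma+i_0)=0$. So $\gamma+i_1=0<\gamma+i_0$, which is again absurd.

Thus $M$ is simple, and $Dw_0\cong M$. Now let $\nu$ be any nonnegative integer. By Theorem~\ref{thm:dim} there is a polynomial $b$ such that $b(k)w_\nu$ is a nonzero element of $Dw_0$. Simplicity gives $Dw_0\subseteq Dw_\nu$. The module $Dw_\nu/Dw_0$ is a quotient of $D/Db(k)$, so each of its composition factors is some $E_\alpha$ and has rank one over $\C(y)$. But $Dw_0$ has rank $n-1$, and $Dw_\nu$, being a quotient of $D/D\A_\nu$, has rank at most $n-1$. Hence $Dw_\nu=Dw_0$, and $D/D\A_\nu$ becomes isomorphic to $M$ over $\C(y)$. As the operators are Fuchsian, the claims about monodromy follow.

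In particular $w_\nu=Rw_0$ for some $R\in D$. Both sequences are rational, so we may apply a $\Q$-linear projection $\C\to\Q$ to the coefficients of $R$. Lemma~\ref{lem:mellin} then gives $f_\nu=Rf_0$.
\end{proof}

\section{Classification of functional equations and hypergeometric forms}\label{sec:class}

\subsection{Monodromy}

Throughout this section $d$ is even, and $V$ is the space of local solutions of $\A_\nu$. For $a\in\PP$, let $T_a$ be the local monodromy and $E(a)$ the multiset of exponents. Let $\ell(a)$ be the rank of $T_a^{\mathrm u}-1$, where $T_a^{\mathrm u}$ is the unipotent part of $T_a$.

\begin{lemma}\label{lem:mon}
Every subgroup of finite index in the monodromy group acts irreducibly on $V$. The map $T_\infty$ is a single unipotent Jordan block, $\rk(T_0-1)=\lfloor n/2\rfloor$, and $\rk(T_a-1)=1$ at each zero $a$ of $\Lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:plane} we may take $\nu=0$. All exponents at $\infty$ then equal $1$, so $T_\infty$ is a single unipotent block. A normal subgroup of finite index acts semisimply, by Clifford's theorem. It contains a power of $T_\infty$, which is again a single block, and so it acts irreducibly.

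The operator $y\A_0$ preserves $\C[[y]]$, because $Q_j$ vanishes at $1,\dots,j-1$. For large $K$ it maps $y^{K+m-1}\C[[y]]$ bijectively onto $y^K\C[[y]]$. Its kernel therefore has dimension at least $m-1$, and these series converge since the singularity is regular. Thus $\rk(T_0-1)\le n-m$. At a zero $a$ of $\Lambda$, the same count gives $n-2$ holomorphic solutions, so $\rk(T_a-1)\le1$.

Scott's inequality \cite{Scott} states that if $T_1\cdots T_r=1$ and the $T_i$ generate a nontrivial irreducible group on $V$, then $\sum\rk(T_i-1)\ge2\dim V$. Our upper bounds add up to $(n-2)+(n-m)+m=2\dim V$, so each is attained.
\end{proof}

We shall work on compact Riemann surfaces $C$ on which $y$ and some given algebraic functions of $y$ are meromorphic. Loops on $C$ are understood to avoid a suitable finite set. Their images under a nonconstant meromorphic function form a subgroup of finite index in the fundamental group of the punctured line. Hence Lemma~\ref{lem:mon} gives:
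\begin{equation}\label{eq:span}
\text{the continuations of any nonzero $v\in V$ along loops on $C$ span $V$.}
\end{equation}
In particular, a nonzero solution has infinitely many branches.

Call a nonconstant algebraic germ $\phi$ a \emph{symmetry} if $V=g\cdot(V\circ\phi)$ for some algebraic germ $g$. Put
\[
h(y)=\frac{(y-4)(y-16)}{y},\qquad Z(y)=\frac{y(9-y)^2}{(3+y)^3}.
\]

\begin{proposition}\label{prop:sym}\dueto{Symmetries of the differential equation}
Let $\phi$ be a symmetry.
\begin{enumerate}
\item If $n\ge5$, then $\phi(y)=y$.
\item If $n=4$ and $d\ge4$, then $h\circ\phi=h$.
\item If $n=3$ and $d\ge4$, then $Z\circ\phi$ is $Z$ or $1-Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y,\phi,g$ be meromorphic on $C$, and let $e,e'$ be the ramification indices of $y,\phi$ at a point $P\in C$. Comparing the two descriptions of $V$ near $P$ gives
\begin{equation}\label{eq:local}
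\ell(y(P))=\ell(\phi(P)),\qquad e\,E(y(P))=e'E(\phi(P))+\operatorname{ord}_Pg .
\end{equation}
In particular, $e=e'$ whenever $E(y(P))$ and $E(\phi(P))$ have the same nonzero diameter. The exponents $0,\dots,n-2$ at an ordinary point form an arithmetic progression. In cases 1 and 2, those at a zero of $\Lambda$ do not.

\emph{Case 1.} All eigenvalues of $T_0$ equal $1$, except possibly a simple one when $n$ is even. Lemma~\ref{lem:mon} thus gives
\[
\ell(\infty)=n-2,\qquad 2\le\ell(0)\le n-3,\qquad \ell(a)\le1\ \text{ otherwise}.
\]
By \eqref{eq:local}, $y$ and $\phi$ have the same poles. They have the same zeros too, and with equal multiplicities, since $E(0)$ contains $0$ and $1$. By the remark on progressions, $\Lambda(y)$ and $\Lambda(\phi)$ also have the same zeros with equal multiplicities. These two functions therefore have the same divisor. Both equal $1$ at a pole of $y$, so $\Lambda(\phi)=\Lambda(y)$. As $\Lambda-1$ has a simple zero at $\infty$, the poles of $y$ and $\phi$ have equal orders. Hence $\phi=cy$ for a constant $c$, and $\Lambda(cy)=\Lambda(y)$ forces $c=1$.

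\emph{Case 2.} Now $\ell=2$ at $0$ and $\infty$, and $\ell=0$ elsewhere. Both $E(0)$ and $E(\infty)$ have diameter $2\nu>0$. By \eqref{eq:local}, each of the sets $\{0,\infty\}$ and $\{4,16\}$ has the same preimage under $y$ as under $\phi$, and $e=e'$ everywhere. So $h(\phi)$ and $h(y)$ have the same divisor, and $h(\phi)=c\,h(y)$. Since $e=e'$, the point $y(P)$ is critical for $h$ exactly when $\phi(P)$ is. Multiplication by $c$ therefore permutes the critical values $h(8)=-4$ and $h(-8)=-36$. This forces $c=1$.

\emph{Case 3.} Here $\ell=1$ at $0,1,9,\infty$, and $\ell=0$ on the complement $X$ of these points. So every branch of $\phi$ maps $X$ into $X$. A ratio $\sigma$ of two independent solutions is locally biholomorphic on $X$, and $\sigma=\tilde\sigma\circ\phi$ for another such ratio $\tilde\sigma$. Hence every branch of $\phi$ is locally biholomorphic on $X$. The same holds for the inverse of $\phi$, so $\phi$ lifts to an automorphism of the universal cover of $X$.

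Let $\Sigma_\mu$ be the Schwarzian derivative of a ratio of solutions of $\A_\mu$. From $\sigma=\tilde\sigma\circ\phi$ we get, for $\mu=\nu$,
\begin{equation}\label{eq:schwarz}
\Sigma_\mu(y)=\Sigma_\mu(\phi)\,\phi'^{\,2}+\{\phi,y\}.
\end{equation}
By \eqref{eq:p3} and \eqref{eq:span}, the ratios of solutions of $\A_\mu$ are those of the equation for ${}_2F_1(\frac13,\frac23;1+\mu;Z)$, whose exponent differences are $\mu,\mu,\frac13$. For $\mu=0$ this is the Schwarz map of a triangle with angles $0,0,\pi/3$. The map $Z\colon X\to\PP\setminus\{0,1\}$ is a covering of degree $3$, ramified only at its triple pole. So a ratio of solutions of $\A_0$ identifies the universal cover of $X$ with a disc. Automorphisms of a disc are M\"obius maps, and hence \eqref{eq:schwarz} holds for $\mu=0$ as well.

It follows that $\phi$ preserves $(\Sigma_\nu-\Sigma_0)\,\dd y^2$. In the variable $Z$, the Schwarzian derivative is
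\[
\frac{1-\mu^2}{2Z^2(1-Z)^2}-\frac{4}{9Z(1-Z)}.
\]
Therefore $(\Sigma_\nu-\Sigma_0)\,\dd y^2=-\frac12\nu^2(\dd\log\kappa)^2$, where
\[
\kappa=\frac{Z}{1-Z}=\frac{y(9-y)^2}{27(1-y)^2},\qquad \dd\log\kappa=\frac{(y+3)^2\,\dd y}{y(y-1)(y-9)}.
\]
As $\nu\neq0$, we obtain $\kappa\circ\phi=c\,\kappa^{\pm1}$. Moreover $\phi$ fixes $-3$, the only zero of $\dd\log\kappa$. Since $\kappa(-3)=-1$, we conclude that $c=1$.
\end{proof}

\subsection{Functional equations}

\begin{theorem}\label{thm:fe}\dueto{All algebraic functional equations}
Let $d$ be even, and assume that $d\ge4$ or $n\ge5$. Suppose that
\[
p_n(\nu;x)=g(x)\,p_n(\nu;\phi(x))
\]
on an open interval $I\subseteq(0,n)$, where $g$ and $\phi\colon I\to(0,n)$ are analytic branches of algebraic functions. Then $\phi(x)=x$, or else $n=3$ and $\phi(x)=(3-x)/(1+x)$.
\end{theorem}

\begin{proof}
Shrink $I$, pass to $y=x^2$, and write the identity as $f_\nu=g\cdot(f_\nu\circ\phi)$ with new $g$ and $\phi$. By Lemma~\ref{lem:step}, $f_\nu$ is positive on $(0,n^2)$, so it is a nonzero solution. It is not algebraic, so $\phi$ is not constant. Continuing the identity along loops on $C$, and applying \eqref{eq:span} to both sides, shows that $\phi$ is a symmetry. Proposition~\ref{prop:sym} now settles $n\ge5$.

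For $n=4$ we must exclude $\phi(y)=64/y$. In that case the identity holds on part of $(4,16)$, and hence on all of it. By \eqref{eq:local}, $g$ has no pole over $y=4$. The density is continuous by \cite[Corollary 2.5]{BSV}, so $f_\nu(4)=g(4)f_\nu(16)=0$. This contradicts positivity.

For $n=3$, let $H(Z)={}_2F_1(\frac13,\frac23;1+\nu;Z)$. If $Z\circ\phi=1-Z$, then \eqref{eq:p3} makes $H(1-Z)/H(Z)$ algebraic. This is impossible, because at $Z=0$ the denominator is holomorphic and the numerator has a logarithmic branch point. So $Z\circ\phi=Z$. The function $Z(x^2)$ increases on $(0,1)$, decreases on $(1,3)$, and is invariant under $x\mapsto(3-x)/(1+x)$. Only the two stated maps remain.
\end{proof}

The two excluded cases, $n=3,4$ in the plane, are the ones with modular parametrizations \cite{BSWZ}. There, modular equations supply further functional equations.

\subsection{Hypergeometric forms}

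We say that a function has a \emph{hypergeometric form} if, on some open interval, it equals
\begin{equation}\label{eq:form}
g(x)\,H(z(x))+\rho(x),
\end{equation}
where $g,z,\rho$ are algebraic and $H$ solves the differential equation of some ${}_pF_q$. The orders $p,q$ and the complex parameters are unrestricted. Formula \eqref{eq:p3} and the three-step generating function \cite[Theorem 3.6]{BSV} are of this kind. So are the planar four-step density and generating function recalled in \cite{BSV}.

\begin{theorem}\label{thm:hyp}\dueto{All hypergeometric forms}
Let $d\ge4$ be even. The density $p_n(\nu;x)$ on $(0,n)$ has a hypergeometric form if and only if $n=3$. The same is true of the generating function $\sum_{k\ge0}W_n(\nu;2k)x^k$.
\end{theorem}

\begin{proof}
The case $n=3$ is in \cite{BSV}. Let $n\ge4$, and put
\[
G(y)=\sum_{k\ge0}w_\nu(k)\,y^{-k-1}=\int_0^{n^2}\frac{f_\nu(t)}{y-t}\,\dd t .
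\]
Suppose that $f_\nu$ or $G$ has the form \eqref{eq:form} in the variable $y$. Let $y,g,z,\rho$ be meromorphic on $C$.

\emph{Step 1: embedding $V$.} Theorem~\ref{thm:rec} gives $\A_\nu G=Q_0(0)/y$, so differences of branches of $G$ lie in $V$. The jump of $G$ across $(0,n^2)$ is a nonzero multiple of $f_\nu$. Thus $G$, like $f_\nu$, has infinitely many branches. In either case $z$ is nonconstant, and some loop on $C$ changes our function. Subtracting the two branches gives a nonzero $v\in V$ of the form $g\cdot(H_1\circ z)$, with $H_1$ in the solution space $\mathcal H$ of the hypergeometric equation. Let $\eta$ be a local inverse of $z$. By \eqref{eq:span},
\[
U=(g^{-1}V)\circ\eta\subseteq\mathcal H .
\]

\emph{Step 2: $U$ has at most three branch points on a suitable line.} The fundamental group $\Gamma$ of $\PP\setminus\{0,1,\infty\}$ acts on $\mathcal H$. Loops on $C$ preserve $U$, so $U$ has only finitely many translates under $\Gamma$, say $N$. The subgroup preserving every translate is normal and of finite index. By Lemma~\ref{lem:mon} it acts irreducibly on each translate, so distinct translates meet only in $0$.

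A simple loop $T$ around $z=1$ satisfies $\rk(T-1)\le1$ on $\mathcal H$, because the leading coefficient of a hypergeometric operator has at most a simple zero there. Since $\dim U\ge2$, the loop fixes a nonzero vector in each translate, and hence preserves that translate. It acts nontrivially on at most one translate, since any such translate contains the image of $T-1$. Thus $\Gamma$ permutes the translates cyclically, through the winding number around $0$.

Put $z=\zeta^N$. Then $U$ is preserved by all loops in the $\zeta$-line. Its local monodromies at the $N$th roots of unity are the actions of $T$ on the $N$ translates. So the local monodromy of $U$ is nontrivial at no more than three points: $0$, $\infty$ and one root of unity.

\emph{Step 3: a rational function.} Continue $\eta$ along a loop in the $\zeta$-line to a branch $\tilde\eta$. Since $U$ is preserved, $\tilde\eta\circ\eta^{-1}$ is a symmetry. Define
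\[
\begin{aligned}
R&=\eta, & S&=\{0,\infty,n^2,(n-2)^2\} &&\text{if } n\ge5,\\
R&=h\circ\eta, & S&=\{0,\infty,-4,-36\} &&\text{if } n=4.
\end{aligned}
\]
By Proposition~\ref{prop:sym}, the algebraic function $R$ is single-valued. It is therefore a rational function of $\zeta$, of some degree $\delta\ge1$.

\emph{Step 4: $U$ has at least four branch points.} By the Riemann--Hurwitz formula, $R^{-1}(S)$ has at least $2\delta+2$ points, of which at most $2\delta-2$ are ramified. So at least four are unramified. Let $\zeta_0$ be one of these, and choose a branch of $\eta$ near it. There are two possibilities.

The first is that $\eta$ maps a neighbourhood of $\zeta_0$ biholomorphically onto a neighbourhood of a singular point of $\A_\nu$. By Lemma~\ref{lem:mon} the local monodromy there is not scalar, so some ratio of solutions is not single-valued near $\zeta_0$. The second is that $n=4$ and $\eta(\zeta_0)=\pm8$, in which case $\eta\mp8$ vanishes like $(\zeta-\zeta_0)^{1/2}$. Some ratio of solutions has a simple zero at the ordinary point $\pm8$, and again it is not single-valued near $\zeta_0$.

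Ratios of solutions are ratios of elements of $U$. Hence $U$ has nontrivial local monodromy at four points, contrary to Step 2.
\end{proof}

\section{Conclusion}\label{sec:conc}

The three-step functional equation comes from a symmetry of random quadrilaterals, and it holds for all step lengths. The reduction of even dimensions to the plane holds for any number of steps. By contrast, for unit steps in even dimensions $d\ge4$, no longer walk has a functional equation or a hypergeometric form. In particular, the four-step generating function sought in \cite[Section 5]{BSV} cannot have the shape of the three-step one in any of these dimensions.

Two questions are not settled here.
\begin{itemize}
\item Theorem~\ref{thm:fe} assumes unit steps, and Remark~\ref{rk:linear} covers only linear maps. Are there nonlinear algebraic functional equations in even dimensions $d\ge4$ when all the lengths vary?
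\item Theorem~\ref{thm:hyp} concerns a single hypergeometric function. By Theorem~\ref{thm:plane}, or already by \cite{BSV}, $p_4(\nu;x)$ is a combination of three contiguous ${}_3F_2$ functions with algebraic coefficients. Do these coefficients have a closed form in $\nu$?
\end{itemize}

\end{document}
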